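\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniqueness of the NESS for a $1$d BGK model: a short proof]
{A short proof of uniqueness of the Non-Equilibrium Steady State for a
$1$d BGK model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a BGK gas on the circle, coupled to two homogeneous thermal
reservoirs, in which collisions have weight $\alpha$ and the reservoirs
have weight $1-\alpha$. Carlen, Esposito, Lebowitz, Marra and Mouhot
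proved that, for small $\alpha$, every non-equilibrium steady state
(NESS) with finite energy and spatial density in some $L^p$, $p>1$, is
spatially uniform. We give a short proof which replaces their pointwise
bounds and contraction estimate by the computation of one integral. It
works for all $\alpha\in[0,1)$ and all reservoir temperatures. A
separate estimate shows that the $L^p$ hypothesis always holds. This
proves, in dimension one, the uniqueness that they conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the uniqueness of non-equilibrium steady states
(NESS) in kinetic theory. When a gas exchanges energy with reservoirs at
different temperatures, its steady states are not Maxwellian and the
usual $H$-theorem does not identify them. Uniqueness is then commonly
proved by perturbation. We show that for the model of \cite{CELMM2} an
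entropy argument does work, once the particles are sorted according to
whether they last interacted with the gas or with a reservoir.

\subsection{The model}

Let $\T=\R/\Z$, and fix $T_1,T_2>0$ and $\alpha\in[0,1]$. Set
\[
  M_T(v):=\frac{e^{-v^2/(2T)}}{\sqrt{2\pi T}},\qquad
  G:=\frac{M_{T_1}+M_{T_2}}2,\qquad T_\infty:=\frac{T_1+T_2}2 .
\]
Thus $G$ is a probability density with mean $0$ and second moment
$T_\infty$. A phase space density $f$ on $\T\times\R$ has
\emph{spatial density}, \emph{pressure} and \emph{local Maxwellian}
\[
  \rho(x):=\int_\R f\dd v,\qquad P(x):=\int_\R v^2f\dd v,\qquad
  \M(x,v):=\rho(x)\,M_{P(x)/\rho(x)}(v),
\]
with $\M:=0$ where $\rho=0$. The equation studied in \cite{CELMM2} is
\[
  \partial_tf+v\partial_xf=\alpha\M+(1-\alpha)\rho\,G-f .
\]
Here $\alpha(\M-f)$ is a collision term of BGK type \cite{BGK}, which
conserves mass and energy, and $(1-\alpha)(\rho G-f)$ describes the
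reservoirs.

By a \emph{steady state} we mean a probability density $f$ on
$\T\times\R$ with $\int_{\T\times\R}v^2f\dd x\dd v<\infty$ such that
\begin{equation}\label{SS}
  f+v\partial_xf=F,\qquad F:=\alpha\M+(1-\alpha)\rho\,G,
\end{equation}
in the sense of distributions. Unit mass is only a normalization, since
\eqref{SS} is homogeneous of degree one in $f$. One steady state is
\[
  f_\infty(v):=\alpha M_{T_\infty}(v)+(1-\alpha)G(v).
\]

\subsection{Previous results}

Spatially homogeneous gases with several reservoirs were treated by
Carlen, Lebowitz and Mouhot \cite{CLM}. With Esposito and Marra
\cite{CELMM1}, they proved uniqueness on the torus for a simplified
equation in which $\M$ is formed with the global temperature. The
introduction of \cite{CELMM1} also recalls the entropy proof of
uniqueness for a single reservoir, and explains why it fails for two.

The closest work is \cite{CELMM2}, by the same five authors. Its main
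theorem, Theorem~1, gives a computable $\alpha_0=\alpha_0(T_1,T_2)>0$
such that, for $0\le\alpha<\alpha_0$, every steady state with
$\rho\in L^p(\T)$ for some $p>1$ is constant in $x$. The proof first
shows that the pressure is constant, and writes $\rho$ as a fixed point
of a nonlinear map. It then establishes a pointwise lower bound, an
iterated gain of integrability and a pointwise upper bound. Finally it
differentiates the map and shows that, for small $\alpha$, it contracts
$L^2$ distances between densities obeying these bounds.

Evans and Menegaki \cite{EM} later allowed the reservoir temperature to
depend on $x$, and Evans and Pilakoutas \cite{EP} treated the
corresponding Boltzmann equation. Both papers obtain uniqueness in a
bounded class, by contraction and for small $\alpha$.

\subsection{Question studied}

It is conjectured in \cite{CELMM2} that uniqueness does not require
$\alpha$ to be small. At $\alpha=1$ the reservoirs are absent and every
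$M_T$ is a steady state, so the range in question is $0\le\alpha<1$. We
know of no earlier proof covering this range. We do not discuss the
higher-dimensional form of the conjecture, nor the local dynamical
stability of $f_\infty$, which is a separate theorem of \cite{CELMM2}.

\subsection{Main results}

The first result is the main theorem of \cite{CELMM2}, with the value
$\alpha_0=1$.

\begin{theorem}\label{main}
Let $T_1,T_2>0$ and $\alpha\in[0,1)$. If $f$ is a steady state with
$\rho\in L^p(\T)$ for some $p>1$, then $f=f_\infty$. In particular $f$
is constant in $x$.
\end{theorem}

The proof has three known ingredients, all proved below. The constancy
of the pressure comes from \cite{CELMM1,CELMM2}. The solution of
\eqref{SS} along characteristics is standard: it is used in \cite{EM},
and its even part in $v$ is used in \cite{CELMM2}. The orthogonality of
$\M-f$ and $\log\M$ is the classical step in the $H$-theorem for the BGK
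equation; see for instance \cite{Pe}. The new observation is that, at
constant pressure, this orthogonality relation splits into a collision
part and a reservoir part which are \emph{separately nonnegative}. Both
must therefore vanish, and the second vanishes only if $\rho=1$.

The second result is a complement, and is not used in proving the first.

\begin{theorem}\label{all}
Let $T_1,T_2>0$ and $\alpha\in[0,1)$. Every steady state has
$\rho\in L^p(\T)$ for $1<p<3/2$. Consequently $f_\infty$ is the only
steady state.
\end{theorem}

\subsection{Plan of the paper}

Section~\ref{sec:prelim} contains two elementary lemmas.
Theorem~\ref{main} is proved in Section~\ref{sec:entropy}, and
Theorem~\ref{all} in Section~\ref{sec:int}. Throughout,
$\alpha\in[0,1)$ and $f$ is a steady state.

\section{Preliminaries: pressure and transport}\label{sec:prelim}

\subsection{Constant pressure}

The following argument is that of \cite[Section~2.1]{CELMM2}.

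\begin{lemma}\label{pressure}
We have $P=T_\infty$, and hence $\rho>0$, almost everywhere on $\T$.
\end{lemma}

\begin{proof}
The integrals of $F$ in $v$ against $1$, $v$ and $v^2$ are $\rho$, $0$
and $\alpha P+(1-\alpha)T_\infty\rho$. Since $(1+v^2)(f+F)$ is
integrable, a cutoff in $v$ and dominated convergence allow us to test
\eqref{SS} against $\phi(x)$, $v\phi(x)$ and $v^2$, where $\phi$ is
smooth. With $m:=\int_\R vf\dd v$, this gives
\[
  m'=0,\qquad P'=-m,\qquad
  (1-\alpha)\int_\T P\dd x=(1-\alpha)T_\infty .
\]
So $P'$ is a constant, which is zero by periodicity. The third relation
then gives $P=T_\infty$. Finally, $\rho(x)=0$ would force $P(x)=0$.
\end{proof}

\subsection{Transport at a fixed velocity}

For $v\ne0$ and $h\in L^1(\T)$, define
\begin{equation}\label{Rdef}
  R_vh(x):=\int_0^\infty e^{-s}h(x-sv)\dd s .
\end{equation}

\begin{lemma}\label{transport}
The function $u=R_vh$ is the only solution in $L^1(\T)$ of $u+vu'=h$.
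If $h>0$ almost everywhere, then $u>0$ and
\[
  \text{\rm(a)}\ \int_\T u=\int_\T h,\qquad
  \text{\rm(b)}\ \int_\T uh=\int_\T u^2,\qquad
  \text{\rm(c)}\ \int_\T(h-u)\log h\ge0,
\]
where the last integral may be $+\infty$.
\end{lemma}

\begin{proof}
By reflection we may take $v>0$. Then
$u(x)=v^{-1}e^{-x/v}\int_{-\infty}^xe^{y/v}h(y)\dd y$, so $u$ is
periodic, absolutely continuous, and solves the equation. It is the only
solution because $e^{-x/v}$ is not periodic.

If $h>0$ almost everywhere, then $u$ takes values in a compact subset of
$(0,\infty)$. For any continuous $\Phi$ on $(0,\infty)$, periodicity
gives
\[
  \int_\T(h-u)\,\Phi(u)\dd x=v\int_\T\Phi(u)\,u'\dd x=0 .
\]
The choices $\Phi(u)=1$ and $\Phi(u)=u$ give (a) and (b). The choice
$\Phi(u)=\log u$ gives (c), since $(h-u)\log h\ge(h-u)\log u$.
\end{proof}

\section{The entropy argument}\label{sec:entropy}

\subsection{Splitting according to the last interaction}

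For almost every $v$, equation \eqref{SS} holds as an equation in $x$,
as one sees by testing it against $e^{2\pi ikx}\psi(v)$ for $k\in\Z$ and
$\psi\in C_c^\infty(\R)$. Hence $f(\cdot,v)=R_v[F(\cdot,v)]$ by
Lemma~\ref{transport}. That is,
\begin{equation}\label{split}
  f=\alpha g+(1-\alpha)Gq,\qquad
  g(\cdot,v):=R_v[\M(\cdot,v)],\qquad q(\cdot,v):=R_v\rho .
\end{equation}
Both terms are nonnegative. The first counts the particles whose last
interaction was a collision, and the second those that last met a
reservoir.

\subsection{Proof of the main Theorem~\ref{main}}

By Lemma~\ref{pressure}, $\log\M$ differs by a constant from
\[
  L(x,v):=\frac32\log\rho(x)-\frac{v^2\rho(x)}{2T_\infty}.
\]
Since $f$ and $\M$ both have density $\rho$ and pressure $T_\infty$,
\begin{equation}\label{match}
  \int_{\T\times\R}fL\dd x\dd v=\int_{\T\times\R}\M L\dd x\dd v
  =\frac32\int_\T\rho\log\rho\dd x-\frac12 .
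\end{equation}
Each of the two terms of $L$ is absolutely integrable against $f$ and
against $\M$. Indeed, their absolute values have integrals
$\frac32\int_\T\rho|\log\rho|\dd x$ and $\frac12$, and the former is
finite because $\rho\in L^p$. They are then also integrable against
$\alpha g$ and $(1-\alpha)Gq$, which lie between $0$ and $f$. This
justifies splitting the integrals and using Fubini's theorem below.

Inserting \eqref{split} in \eqref{match} gives
\begin{equation}\label{key}
  \int_{\T\times\R}\alpha(\M-g)L\dd x\dd v
  +(1-\alpha)\int_{\T\times\R}(\M-Gq)L\dd x\dd v=0 .
\end{equation}
The first integral is nonnegative, by parts (a) and (c) of
Lemma~\ref{transport} with $h=\M(\cdot,v)$. For the second, we use
\eqref{match} together with $\int_\R G\dd v=1$ and
$\int_\R v^2G\dd v=T_\infty$:
\begin{align*}
  \int_{\T\times\R}(\M-Gq)L\dd x\dd v
  &=\frac32\int_\R G\left(\int_\T(\rho-q)\log\rho\dd x\right)\dd v\\
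  &\quad+\frac1{2T_\infty}\int_\R v^2G
     \left(\int_\T q\rho\dd x-1\right)\dd v .
\end{align*}
Now apply Lemma~\ref{transport} with $h=\rho$. The first bracket is
nonnegative by (c). By (b) and (a), the second bracket equals
$\int_\T q^2\dd x-1=\int_\T(q-1)^2\dd x$. Therefore \eqref{key} implies
\[
  (1-\alpha)\int_{\T\times\R}v^2G\,(q-1)^2\dd x\dd v\le0 .
\]
Thus $q(\cdot,v)=1$ for almost every $v$, and so
$\rho=q+v\partial_xq=1$. It follows that $\M=M_{T_\infty}$ and
$g=M_{T_\infty}$, and \eqref{split} reads $f=f_\infty$. \qed

\begin{remark}
The proof uses only that $G$ is a probability density with mean zero and
finite second moment $T_\infty$. It therefore applies to any finite
number of reservoirs with arbitrary weights.
\end{remark}

\section{Integrability of the spatial density}\label{sec:int}

We now remove the hypothesis $\rho\in L^p$. As in the gain of
integrability of \cite[Section~3.3]{CELMM2}, the point is that only slow
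particles can build up a large density. Working with
$(\rho-\lambda)_+$ in place of a power of $\rho$ lets us start from
$L^1$.

\begin{proof}[Proof of Theorem~\ref{all}]
The formula $f(\cdot,v)=R_v[F(\cdot,v)]$ was obtained without the $L^p$
hypothesis. Let $h\ge0$ and $t=1/|v|$. Cutting the integral \eqref{Rdef}
into intervals of length $t$ gives
\[
  R_vh\le\frac t{1-e^{-t}}\int_\T h\dd x\le(1+t)\int_\T h\dd x .
\]
Fix $\lambda\ge2$ and put $\eps:=1/(\lambda-1)$. Since $F$ has unit
mass, we get $\int_{|v|>\eps}f\dd v\le1+1/\eps=\lambda$ for almost every
$x$. Hence, by Lemma~\ref{transport}(a),
\begin{equation}\label{slow}
  N(\lambda):=\int_\T(\rho-\lambda)_+\dd x
  \le\int_\T\int_{|v|\le\eps}f\dd v\dd x
  =\int_\T\int_{|v|\le\eps}F\dd v\dd x .
\end{equation}
Let $c:=2(2\pi\min\{T_1,T_2\})^{-1/2}$. Then $G\le c/2$, and
$\M\le c\rho^{3/2}/2$ by Lemma~\ref{pressure}. Since
$\rho=(\rho-\lambda)_++\min\{\rho,\lambda\}
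\le(\rho-\lambda)_++\sqrt{\lambda\rho}$, we have
\[
  \int_{|v|\le\eps}\M\dd v\le\rho\min\{1,c\eps\sqrt\rho\}
  \le(\rho-\lambda)_++c\eps\sqrt\lambda\,\rho .
\]
So \eqref{slow} yields
\[
  N(\lambda)\le\alpha N(\lambda)+\alpha c\eps\sqrt\lambda+(1-\alpha)c\eps
  \le\alpha N(\lambda)+2c\lambda^{-1/2}.
\]
As $N\le1$ on $(0,\infty)$, we may subtract and obtain
$N(\lambda)\le2c(1-\alpha)^{-1}\lambda^{-1/2}$ for $\lambda\ge2$.
Therefore, for $1<p<3/2$,
\[
  \int_\T\rho^p\dd x
  =p(p-1)\int_0^\infty\lambda^{p-2}N(\lambda)\dd\lambda<\infty .
\]
Theorem~\ref{main} now gives $f=f_\infty$.
\end{proof}

\end{document}
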